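# Hyperbolic Fracton Model at Finite Temperature: Thermal Bit Threads and a Holographic Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic fracton model is a classical spin model whose ground states obey the Ryu-Takayanagi formula and can be reconstructed from the boundary. Beyond the ground states, reconstruction has been analyzed for a few fractons at a time. We prove that holography survives at a finite density of fractons on every $\{p,4\}$ tessellation with $p\ge5$. At each temperature $T$, and for almost every boundary interval, the mutual information is asymptotically $s(T)$ bits per bit thread. We compute the leading thermal correction to $s(T)$ exactly. At low temperature, spins in the entanglement wedge are recovered with small error at any depth, and so is most of the microstate information of a black hole. Both the Ryu-Takayanagi coefficient and bulk reconstruction vanish above finite critical temperatures, although the free energy is analytic. For the pentagon lattice these temperatures lie between $0.28$ and $1.83$.

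## I. Introduction

Fracton models combine immobile excitations with symmetries that act on subsystems [1]. On a hyperbolic lattice, one of the simplest of them behaves as a toy model of holography. Yan showed that its ground states satisfy subregion duality and the Ryu-Takayanagi (RT) formula [2,3]. He then used the dual eight-vertex model to identify these states with a discrete set of bit threads [4,5]. Reference [4] also showed that the boundary locates one or two fractons, and argued that this isometry persists for suitably diluted excitations.

Later work treated the boundary correlations [6] and general tessellations [7]. These holographic results concern the ground-state ensemble. In particular, the temperature in Ref. [6] is an effective boundary temperature produced by a lattice defect. To our knowledge, neither the RT formula nor reconstruction has been established for a thermal bulk.

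There is good reason to doubt both. At any $T>0$ a long thread carries many fractons, so the arrows at its two ends are almost uncorrelated. On the flat lattice, the Gibbs state is unique at every $T>0$ [8], and the boundary forgets the deep bulk.

This paper answers two questions.

The first is whether the bit-thread picture survives. It does, because the threads that cross a given thread reveal where it has been flipped. Theorem 1 gives an RT formula at every temperature, with a coefficient that is positive at low $T$ and zero at high $T$.

The second is how many fractons the boundary can resolve. Theorem 2 shows that a finite density can be decoded with small error per spin, up to a sharp threshold. It also gives the threshold for recovering the whole bulk without error.

Transitions of this kind are known for Ising models on trees [9]. The closest work in spirit is that of Placke *et al.* [10], who derive glassy order from expansion in parity-check models on closed graphs and study a hyperbolic example numerically. Our low-temperature estimate adapts the counting argument for minimum-weight decoding [11,12]. Our high-temperature estimate uses Nishimori's gauge transformation [13] and information percolation [14,15]. The new ingredients are the geometric estimates that make these methods work here, including next to the RT surface, and the analysis of the mutual information.

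Sections II and III set up the model, and Sec. IV proves two estimates. These are applied to bit threads in Sec. V, to isometry in Sec. VI, and to black holes in Sec. VII. Section VIII gives an outlook.

## II. Brief Review of the Hyperbolic Fracton Model

Tile the hyperbolic plane of curvature $-1$ by regular right-angled $p$-gons, with $p\ge5$. The model of Refs. [2,4] has $p=5$. A tile has area $(p-4)\pi/2$, diameter $\delta$, and edge length $a$, where $\cosh a=1+2\cos(2\pi/p)$. The edges form complete geodesics, which we call *lines*.

The cutoff is a compact convex region $D$. All boundaries and chords are taken in general position, so they avoid vertices and cross lines transversally. Each tile $P$ meeting $D$ carries a spin $S_P=\pm1$, and

$$\mathcal H=-\sum_{v\in D}\mathcal O_v,\qquad \mathcal O_v=\prod_{P\ni v}S_P .$$

Tiles meeting $\partial D$ are *boundary* tiles, with spins $S_\partial$. The others are *interior*.

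A geodesic chord $\gamma$ divides $\partial D$ into arcs $A$ and $B$, and divides $D$ into wedges $D_A$ and $D_B$. The $m$ lines crossing $\gamma$ are the *cut lines*. The $m+1$ tiles meeting $\gamma$ are the *cut tiles*. At $T=0$, each cut line is a thread carrying one bit from $A$ to $B$, so $I(A:B)=m$ [4].

Entropies are in bits, and $h$ is the binary entropy function. Constants in $O(\cdot)$ depend only on $p$ unless stated otherwise.

## III. Dual Eight-Vertex Model at Finite Temperature

Let $n_v=(1-\mathcal O_v)/2$ be the fracton number. Give each edge an arrow $x_e\in\mathbb Z_2$, equal to $1$ when its two spins differ. Consecutive edges of a line, meeting at $v$, satisfy

$$x_e+x_{e'}=n_v \pmod 2. \tag{1}$$

A spin configuration is equivalent to the following data:

- one spin;
- one arrow on each line meeting $D$, on any chosen edge that meets $D$;
- all $n_v$ with $v\in D$.

Indeed, Eq. (1) propagates the arrows. The four arrows at each vertex then sum to zero, so they integrate to spins on a convex region.

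The energy depends only on $n$. In the Gibbs state these coordinates are therefore independent. The spin and the chosen arrows are fair bits, and each $n_v$ equals $1$ with probability $\rho$. With $\beta=1/T$, write

$$\rho=\frac1{1+e^{2\beta}},\qquad t=1-2\rho=\tanh\beta,\qquad z=2\sqrt{\rho(1-\rho)}=\frac1{\cosh\beta}.$$

The partition function is a power of $2$ times a power of $2\cosh\beta$, so there is no thermodynamic singularity. The same prescription defines a measure on the infinite lattice. It is invariant under lattice symmetries and restricts to the Gibbs state of every convex region.

Let $Y=(Y_A,Y_B)$ be the arrows at the points where lines cross the boundary, and set $I(A:B)=I(Y_A:Y_B)$. The spins $S_A$ along $A$ are equivalent to $Y_A$ and one fair bit independent of all arrows. We may thus condition arrow variables on either $S_A$ or $Y_A$.

The two boundary arrows of a line $g$ add up to its subsystem charge $c_g=\sum_{v\in g\cap D}n_v \bmod 2$. The boundary tells us about $n$ only through these charges.

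## IV. Two Estimates on the Hyperbolic Lattice

Define $T_-$ and $T_+$ by

$$\Big(\cosh\frac1{T_-}\Big)^{-(p-4)}=y_*:=\frac{(2p-4)^{2p-4}}{(2p-3)^{2p-3}},\qquad \tanh^2\frac1{T_+}=\frac1{p-1}. \tag{2}$$

For $p=5$, $T_-\approx0.2806$ and $T_+=2/\ln3\approx1.8205$.

### A. Low temperature

**Lemma 1.** The convex hull of a finite nonempty set $F$ of tiles has at least $(p-4)|F|+4$ corners. Each corner is a vertex of exactly one tile of $F$.

*Proof.* The corners are lattice vertices. A vertex shared by two tiles of $F$ lies inside a segment contained in their union, so it is not a corner. Each corner has interior angle at least $\pi/2$. With $k$ corners, the Gauss-Bonnet theorem gives

$$|F|(p-4)\pi/2\le\text{Area(hull)}\le k\pi/2-2\pi.\qquad\square$$

The *quadrant* of a tile $P$ at its corner $w$ is the union of the rays from $w$ through $P$. It is convex and is a union of tiles.

**Lemma 2.** If $P$ is disjoint from a closed convex set $K$, then so is one of its quadrants.

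*Proof.* Take a shortest segment from $P$ to $K$. Its perpendicular at the end on $P$ bounds a closed half-plane that contains $P$ and misses $K$. This perpendicular supports $P$, so it contains a corner $w$. Every ray from $w$ through $P$ stays in the half-plane. $\square$

**Proposition 1.** Let $T\le T_-$ and let $P$ be an interior tile.

(a) $S_P$ can be estimated from $S_\partial$ with error probability at most $\epsilon_0=5z^p$.

(b) Suppose $P$ is disjoint from a closed convex set $K$. Then $S_P$ can be estimated from the tiles meeting $\partial D\setminus K$, with error probability at most $\epsilon=5z^{p-3}$. This remains true if the terms of $\mathcal H$ inside $K$ are removed.

*Proof.* Let $Q$ be the whole plane in (a), and the quadrant of Lemma 2 in (b). Let $V$ be the set of vertices in $D$ and in the interior of $Q$. Consider spin configurations in $Q$ that agree with the observed boundary spins in $Q$. The decoder picks one with the fewest fractons in $V$.

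Suppose some minimizer is wrong at $P$. Call two tiles adjacent if they share a vertex. Let $F$ be the connected component of wrong tiles that contains $P$. It consists of interior tiles. Let $\partial F$ be the set of vertices of $V$ that touch an odd number of tiles of $F$.

At a vertex touching $F$, all wrong tiles belong to $F$. Flipping $F$ therefore restores the true $n_v$ on $\partial F$ and changes no other fracton number. By minimality, at least half of $\partial F$ is occupied by true fractons. For a fixed $F$, the Chernoff bound gives this event probability at most $z^{|\partial F|}$.

In (a), Lemma 1 gives $|\partial F|\ge(p-4)|F|+4$. In (b), at most three corners of the hull lie on $\partial Q$, namely $w$ and one on each bounding ray. Hence $|\partial F|\ge(p-4)|F|+1$.

It remains to count connected sets $F\ni P$. Encode each by a breadth-first spanning tree rooted at $P$. The root has $2p$ neighbors. Any other tile has at most $2p-3$ possible children, since its parent and two common neighbors are excluded. Put $u=1/(2p-4)$. For $y\le y_*$ we have $y(1+u)^{2p-3}\le u$. By induction on depth, the subtrees at a non-root tile have total weight at most $u$, where each tile has weight $y$. Thus

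$$\sum_{F\ni P}y^{|F|}\le y(1+u)^{2p}\le(7/6)^{10}\,y<5y. \tag{3}$$

Taking $y=z^{p-4}$ proves both bounds. Only the distribution of fractons in $V$ was used. $\square$

In this range $\epsilon<1/4$. Taking $K$ to be the half-plane on the $B$ side of $\gamma$ gives **subregion duality at finite temperature**: every tile inside $D_A$ is recovered from $A$ alone with error at most $\epsilon$. The bound is independent of the depth of the tile and of the size of $D$.

We also need the entropy of such a tile as $\rho\to0$:

$$H(S_P|S_A)=O(\rho). \tag{4}$$

To see this, let the decoder abstain when the minimizers disagree at $P$. This has probability at most $\epsilon=O(\rho)$. If all minimizers are wrong, flipping $F$ does not give a minimizer, so strictly more than half of $\partial F$ is occupied. The case $|\partial F|=2$ occurs only for $p=5$ and $F=\{P\}$, and contributes $\rho^2$. By Eq. (3), all other cases contribute $O(z^3)$. Hence $H(S_P|S_A)\le\epsilon+h(O(\rho^{3/2}))$, which gives Eq. (4).

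### B. High temperature

**Proposition 2.** Let $T>T_+$, so that $\lambda=(p-1)t^2<1$. Let either $\Omega=D$ and $P$ be an interior tile, or $\Omega=D_A$ and $P$ be a cut tile. Let $S_{\rm kn}$ be the spins on all other tiles meeting $\partial\Omega$, and let $d$ be the distance from $P$ to $\partial D$. Then

$$I(S_P:S_{\rm kn})\le2\lambda^{d/\delta}.$$

*Proof.* We may assume $d>0$. Draw uniformly random spins $\tau$ on the tiles meeting $\Omega$. Let $J_v$ be $\mathcal O_v(\tau)$, flipped independently with probability $\rho$. For each $J$, fix a configuration $\tau^J$ with $\mathcal O_v(\tau^J)=J_v$. Given $J$, the product $\tau\tau^J$ has the Gibbs distribution. Therefore

$$I(S_P:S_{\rm kn})=I(\tau_P:\tau_{\rm kn},J). \tag{5}$$

We use the strong data-processing inequality (see Ref. [14]). If $X\to O\to J$ is a Markov chain and $J$ is the bit $O$ flipped with probability $\rho$, then $I(X:J)\le t^2I(X:O)$. The right side is the information in an observation that reveals $O$ with probability $t^2$ and nothing otherwise.

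Apply this at one vertex at a time, conditioned on all other observations. Then Eq. (5) is bounded by the corresponding information when each $\mathcal O_v(\tau)$ is revealed independently with probability $t^2$.

In that problem, $\tau_P$ is a fair bit unless it is a product of known spins and revealed terms. Such a product requires a set $\Sigma$ of revealed vertices in $\Omega$ with two properties. The tile $P$ contains an odd number of them, and every other interior tile of $\Omega$ contains an even number.

Take $v_0\in\Sigma\cap P$. In the Klein model, where tiles are convex Euclidean polygons, choose a linear height function that separates all vertices.

- For $\Omega=D$, choose it so that $v_0$ is the highest vertex of $P$.
- For $\Omega=D_A$, use the signed distance from $\gamma$, increasing into $D_A$ and tilted slightly to break ties.

Each vertex $v$ is the lowest point of exactly one tile $P^+(v)$. As long as $P^+(v_j)$ is interior to $\Omega$, it contains another vertex $v_{j+1}\in\Sigma$, which is higher. By the choice of height, these tiles never equal $P$, and in the second case they never meet $\gamma$. The chain therefore continues until a tile meets $\partial D$.

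So the chain has at least $k=\lceil d/\delta\rceil$ distinct revealed vertices. There are at most $p(p-1)^{k-1}$ choices for the first $k$ of them. The probability that $\Sigma$ exists is at most $p(p-1)^{k-1}t^{2k}\le2\lambda^{d/\delta}$. $\square$

## V. Bit Threads at Finite Temperature

The first main result is an RT formula for the thermal state.

**Theorem 1.**

(i) For every $D$ and $\gamma$, $I(A:B)$ is non-increasing in $T$ and is at most $m$. For $T\le T_-$,

$$I(A:B)\ge m\big[1-(p-2)h(\rho)-2h(2\epsilon)\big]-p\,h(\rho). \tag{6}$$

(ii) For $T>T_+$, $I(A:B)$ is bounded by a constant depending only on $p$ and $T$, for all disks and all chords.

(iii) For every $T$ there is a number $s(T)$ with the following property. Let $\bar\gamma$ be the geodesic joining two points at infinity, and let $D$ be a disk of fixed center and radius $R\to\infty$. Let $\ell$ be the length of the chord $\gamma=\bar\gamma\cap D$. For Lebesgue-almost every pair of endpoints,

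$$\frac{I(A:B)}{m}\to s(T),\qquad \frac{I(A:B)}{\ell}\to\frac{2pa}{\pi^2(p-4)}\,s(T). \tag{7}$$

(iv) As $T\to0$,

$$s(T)=1-\big(1+o(1)\big)\,\frac{\rho}{a}\ln\frac1\rho. \tag{8}$$

It follows that there is a temperature $0<T_{\rm RT}\le T_+$ with $s>0$ below it and $s=0$ above it. For $p=5$, Eq. (6) gives $s(0.28)>0.56$. The coefficient in Eq. (7) plays the role of an inverse Newton constant, which is renormalized by the fractons and vanishes above $T_{\rm RT}$.

### A. The bottleneck

Let $x=(x_1,\dots,x_m)$ be the arrows on the edges crossing $\gamma$, and use them as the reference arrows of the cut lines. They are independent fair bits. Given $x$, the variables $Y_A$ and $Y_B$ depend on disjoint sets of coordinates, so they are independent. Hence $I(A:B)\le I(x:Y_A)\le m$, and

$$I(A:B)=m-H(x|Y_A)-H(x|Y_B)+H(x|Y). \tag{9}$$

*Proof of (i).* Raising $T$ amounts to adding independent fractons modulo 2. A fracton in $D_A$ can be added by reversing the arrows on two half-lines that run from it to $A$ inside $D_A$. The same holds for $D_B$. Thus $Y_A$ and $Y_B$ pass through independent noisy channels, and their mutual information cannot increase.

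Let $U=U_A\cup U_B$ be the vertices of cut tiles that lie in $D_A$ or $D_B$. Consecutive cut tiles share an edge, so $|U|\le(p-2)m+p$. Let $\mathcal N$ be the set of uncut tiles with a vertex in $U_A$. Each of them either meets $A$ or lies inside $D_A$.

From $\gamma$, walk along the $i$th cut line into $D_A$. Stop at the first edge that meets $A$ or borders no cut tile. Every vertex passed lies in $U_A$. The final arrow is either observed or determined by two spins in $\mathcal N$. It can therefore be estimated from $A$ with error at most $2\epsilon$.

By Eq. (1), these $m$ final arrows and the fractons in $U_A$ determine $x$. Hence

$$H(x|Y_A)\le|U_A|\,h(\rho)+m\,h(2\epsilon).$$

The same bound holds for $B$, and Eq. (9) gives Eq. (6). $\square$

*Proof of (ii).* Order the cut tiles as $P_0,\dots,P_m$, and let $d_i$ be the distance from $P_i$ to $\partial D$. The two end tiles meet $A$. So, given $S_A$, the arrows $x$ are equivalent to the spins on $P_1,\dots,P_{m-1}$. The chain rule and Proposition 2 give $H(x|Y_A)\ge\sum_{i=1}^{m-1}(1-2\lambda^{d_i/\delta})$. Therefore

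$$I(A:B)\le1+2\sum_i\lambda^{d_i/\delta}.$$

Let the chord be at distance $b$ from the center of the disk. A point at distance $\sigma$ from its midpoint has radius $r$ with $\cosh r=\cosh b\cosh\sigma$. Its depth $R-r$ thus obeys

$$e^{R-r}\ge\frac{\cosh R}{\cosh r}=\frac{\cosh(\ell/2)}{\cosh\sigma}\ge\tfrac12e^{\ell/2-\sigma}. \tag{10}$$

A unit segment meets a bounded number of tiles, so the sum over $i$ is bounded by a geometric series. $\square$

### B. The Ryu-Takayanagi coefficient

*Proof of (iii).* We show that $H(x|Y_A)/m$ has an almost surely constant limit. The other two entropies in Eq. (9) are treated in the same way, with the $A$ side replaced by the $B$ side or the whole plane.

Work in the infinite-lattice measure. Let $Z_A$ be all arrows on edges that have a point outside $D$ on the $A$ side of $\bar\gamma$. We first compare $Z_A$ with $Y_A$.

Call a line *grazing* if it meets $D$ and crosses $\bar\gamma$ outside $D$. By Eq. (1), $Z_A$ is determined by $Y_A$, the boundary arrows of grazing lines, and coordinates independent of everything in $D$.

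Suppose a grazing line joins $w\in\bar\gamma\setminus D$ to $y\in D$. Let $w'$ be the point of $D$ nearest to $w$. The triangle $ww'y$ has angle at least $\pi/2$ at $w'$, so the line passes within $\ln(1+\sqrt2)<1$ of $w'$. The point $w'$ lies on the segment from the center to $w$, and so is within $b$ of $\bar\gamma$. It also has radius $R$. Every grazing line therefore meets one of two balls whose radii depend only on $b$. This gives

$$0\le H(x|Y_A)-H(x|Z_A)\le C(b). \tag{11}$$

Now index all crossings of $\bar\gamma$ with lines by $i\in\mathbb Z$. Let $f_i(r)$ be the entropy of $x_i$ conditioned on two sets of arrows:

- all $x_j$ with $j<i$;
- all arrows on edges with a point on the $A$ side farther than $r$ from crossing $i$.

This entropy is non-decreasing in $r$, with a limit $f_i(\infty)\le1$. The chain rule gives

$$H(x|Z_A)=\sum_{i\in\gamma}H\big(x_i\,\big|\,Z_A,\{x_j\}_{j<i}\big).$$

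Every term is at most $f_i(2R)\le f_i(\infty)$. It is at least $f_i(r)$ if crossing $i$ has depth greater than $r$. By Eq. (10), this excludes only $O(r+1)$ terms.

The $f_i(r)$ are invariant under lattice symmetries. They are therefore successive values of one bounded function along an orbit of the geodesic flow, on a compact quotient surface of the tessellation. This flow is ergodic [16], and hence so is its return map to the lines.

By Birkhoff's theorem, for almost every $\bar\gamma$ the average of $f_i(r)$ over the chord converges to a constant $\bar f(r)$. This holds for all integers $r$ and for $r=\infty$. Monotone convergence gives $\bar f(r)\to\bar f(\infty)$. Together with Eq. (11), this proves $H(x|Y_A)/m\to\bar f(\infty)$.

Finally, by ergodicity and Crofton's formula [17], $m/\ell$ tends to $2/\pi$ times the edge length per unit area. That length density is $pa/[(p-4)\pi]$, which gives the second limit in Eq. (7). $\square$

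### C. The leading thermal correction

The dominant loss comes from fractons at the crossing of two cut lines. Such a fracton flips two threads and changes the charge of no line that has both ends on the same arc.

*Proof of (iv).* Let $U^\times=U_A^\times\cup U_B^\times$ be the crossings of two cut lines in $D$. The two lines and $\gamma$ bound a right triangle of area less than $\pi/2$. The tile in its right angle cannot fit inside it and must meet $\gamma$. Hence $U^\times\subset U$.

**Density.** Call $v\in U$ *$L$-exceptional* if one of its lines stays within $\delta$ of $\bar\gamma$ over a length greater than $L$. By Birkhoff's theorem, there are $(\theta_L+o(1))m$ such vertices. Almost no geodesic shares an endpoint with a line, so $\theta_L\to0$ as $L\to\infty$.

Consider a non-exceptional vertex of $U$ at depth greater than $L$. It belongs to $U^\times$ exactly when both of its lines cross $\bar\gamma$. Thus $|U^\times|/m$ converges to the mean number $\kappa$ of such vertices per crossing.

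Normalize the invariant measure on geodesics so that those crossing a segment have measure twice its length. Take two perpendicular segments of length $r$ from a vertex, with free ends a distance $r'$ apart. The geodesics crossing both have measure $2r-r'$. Since $\cosh r'=\cosh^2r$, this tends to $\ln2$. Each vertex has four quadrants and accounts for two edges, so

$$\kappa=\frac{4\ln2}{4a}=\frac{\ln2}{a}. \tag{12}$$

**Lower bound on the loss.** Let $n^\times$ be the fractons in $U_A^\times$, and let $n'$ be all other fractons in $D$. Using the $A$ ends as reference edges shows that $n^\times$ is independent of $(Y_A,n')$.

The triple $(x,Y_A,n')$ determines all charges $c_g$. By Proposition 1(a), the charges determine each $n_v$ with error at most $4\epsilon_0$. Hence

$$H(x|Y_A)\ge I(x:n^\times|Y_A,n')\ge|U_A^\times|\,\big[h(\rho)-h(4\epsilon_0)\big].$$

Also $H(x|Y)\le m\,h(2\epsilon_0)$, and $\epsilon_0=O(\rho^{5/2})$. Equation (9) then gives $1-s\ge\kappa h(\rho)-o(\rho)$.

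**Upper bound on the loss.** The walk used in (i) gives

$$H(x|Y_A)\le\sum_{P\in\mathcal N}H(S_P|S_A)+\sum_{v\in U_A}H(n_v|S_{\mathcal N},S_A).$$

The first sum is $O(\rho)(m+1)$ by Eq. (4). In the second, we bound the terms for $U_A^\times$ and for exceptional vertices by $h(\rho)$.

Any remaining vertex $v$ lies on a line with both ends in $A$. Walk along this line from $v$ in both directions, with the same stopping rule as before. The two final arrows are determined by $(S_{\mathcal N},S_A)$. They give the parity of $k\le1+L/a$ consecutive fracton numbers, including $n_v$. With $\rho_k=(1-t^k)/2=k\rho+O(k^2\rho^2)$,

$$H(n_v|\text{parity})=h(\rho)+h(\rho_{k-1})-h(\rho_k)\le C_L\,\rho,$$

because the terms of order $\rho\ln(1/\rho)$ cancel. Adding the bound for $B$ gives

$$1-s\le(\kappa+\theta_L)\,h(\rho)+C_L'\,\rho.$$

Let $\rho\to0$ and then $L\to\infty$. The two bounds give $1-s\sim\kappa h(\rho)$, which is Eq. (8). $\square$

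## VI. Bulk-Boundary Isometry at Finite Fracton Density

Fix a tile $P$. Given the boundary spins of $D$, its interior spins are independent of the spins outside. So $I(S_P:S_\partial)$ cannot increase as $D$ grows, and it has a limit $q(T)$ as $D$ exhausts the plane. This limit measures how much the boundary knows about an infinitely deep spin.

Following Ref. [4], call a set of states *isometric* if no two of them have the same boundary.

**Theorem 2.** Let $N$ be the number of interior tiles and $k_p=\lceil p/2\rceil$.

(i) There is a temperature $T_c\in[T_-,T_+]$ such that $q(T)>0$ for $T<T_c$ and $q(T)=0$ for $T>T_c$.

(ii) As $\rho\to0$, the optimal error probability for an interior spin is $\Theta(\rho^{k_p})$, uniformly in $D$ and $P$.

(iii) If $N\rho^{k_p}\to0$, the whole bulk is recovered exactly with probability tending to one. If $N\rho^{k_p}\to\infty$, every decoder fails with probability tending to one.

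(iv) Consider the states in which no two fractons are joined by a chain of three or fewer adjacent tiles. They form an isometric set.

*Proof.* (i) In Eq. (5), raising $T$ adds independent noise to $J$. Thus $q$ is non-increasing in $T$. Proposition 1(a) gives $q\ge1-h(\epsilon_0)>0$ for $T\le T_-$. Proposition 2 gives $q=0$ for $T>T_+$.

(ii) In the proof of Proposition 1(a), the set $F=\{P\}$ contributes $O(\rho^{k_p})$. By Eq. (3), larger sets contribute $O(z^{2p-4})=O(\rho^{p-2})$, and $p-2\ge k_p$.

For the converse, reveal all other spins. The two values of $S_P$ give complementary fracton patterns on its $p$ vertices, and the best guess is the lighter pattern. When exactly $k_p$ of the vertices are occupied, this guess is wrong with probability at least $1/2$. The error is therefore at least $2^{-p}\rho^{k_p}$.

(iii) The first claim follows from (ii) by a union bound. For the second, choose $N/(2p+1)$ or more interior tiles with no shared vertices, and reveal all other spins. The guesses for these tiles are independent problems. All succeed with probability at most $(1-2^{-p}\rho^{k_p})^{N/(2p+1)}$.

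(iv) Suppose two such states have the same boundary spins. Let $F$ be a connected component of the tiles where they differ. By Lemma 1, together they have at least $|F|+4$ fractons on vertices of $F$.

If $|F|=1$, they have at most two, a contradiction. Otherwise, assign to each fracton on $F$ a tile of $F$ containing it and an adjacent tile of $F$. Within one state these pairs are disjoint. Each state thus has at most $|F|/2$ fractons on $F$, again a contradiction. $\square$

Consider a large disk of the pentagon lattice. By (iii), $o(N^{2/3})$ thermal fractons can all be located exactly, and this exponent is optimal. At $T=0.28$ the number of fractons is proportional to $N$, and each spin is still recovered with error below $3\times10^{-6}$.

Part (iv) makes the dilution condition of Ref. [4] precise, and it allows a finite density of fractons. Excluding only triples on a common pentagon, as suggested there, is not sufficient. Flipping two pentagons that share an edge changes six vertices. These split into two triples with the same boundary, neither of which lies on one pentagon.

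For large $p$, Eq. (2) gives $T_-\sim\sqrt{p/(2\ln p)}$ and $T_+\sim\sqrt p$. The bounds therefore fix $T_c$ up to a factor of order $\sqrt{\ln p}$.

## VII. Black Hole Microstates in a Thermal Bulk

We model a black hole by removing the terms of $\mathcal H$ in a convex region $K$ inside $D$. The $n_v$ in $K$ become fair bits.

Suppose $M$ lines cross $K$. As in Ref. [4], the microstate $c^K$ records, for each such line, the sum of its two arrows on the horizon. Take $K$ to be a slightly thickened convex union of tiles. Its lines are then connected through their crossings in $K$, so $c^K$ is uniform over the strings of even weight. Its entropy is $S_{\rm BH}=M-1$.

At $T=0$ the microstate is read from the boundary charges. At $T>0$, as the cutoff is removed, each of these charges separately becomes independent of the microstate. The information nevertheless remains in the boundary as a whole.

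**Theorem 3.** For $T\le T_-$ and any distance between the horizon and the boundary,

$$I(c^K:Y)\ge S_{\rm BH}-2M\big[(p-2)h(\rho)+h(2\epsilon)\big]-2h(\rho).$$

*Proof.* From each of the $2M$ crossings of the horizon, walk outward along the line. Stop at the first edge that meets $\partial D$ or borders no tile meeting $K$. By Proposition 1(b), its arrow can be estimated from the boundary with error at most $2\epsilon$.

The vertices passed lie outside $K$, on tiles meeting $\partial K$. These tiles form a cyclic sequence of length $2M$ in which consecutive tiles share an edge. They have at most $2M(p-2)+2$ vertices.

The fractons at the vertices passed, together with the $2M$ final arrows, determine $c^K$. Adding their conditional entropies bounds $H(c^K|Y)$ as claimed. $\square$

For $p=5$ and $T=0.28$, the boundary holds more than half of the entropy of a large black hole. The fraction tends to one as $T\to0$.

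## VIII. Outlook

The holographic properties of the hyperbolic fracton model hold throughout a low-temperature phase. The mechanism is Lemma 1: negative curvature forces a cluster of flipped spins to have a number of corners proportional to its area. In flat space a rectangle of any size has four corners, and the phase is absent.

Several questions remain open. We have not determined $T_c$ or $T_{\rm RT}$ exactly, shown that they coincide, or found the order of either transition. The RT formula proved here is for a single interval. For disconnected regions the model already has corrections at $T=0$ [2]. It would also be interesting to treat the tessellations of Ref. [7] in which more than four tiles meet at a vertex, and quantum versions of the model.
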